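\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\vphi}{\varphi}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
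\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite-slope Selmer modules of symmetric powers]{Finite-slope
Selmer modules of symmetric powers of modular forms at nonordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11F80, 11S25}
\keywords{Iwasawa theory, symmetric powers, finite-slope Selmer modules,
weak Leopoldt conjecture}

\begin{abstract}
We study the finite-slope Selmer modules of the symmetric powers of a
modular form at a nonordinary prime, without assuming complex
multiplication. When $a_p\neq0$, and for the self-dual twists when $a_p=0$,
we show that their rank does not depend on the refinement and equals the
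defect in the weak Leopoldt conjecture. Hence they are torsion when the
residual representation is reducible, and their ranks are bounded
independently of the power when the form has rational coefficients. The key
ingredient is a local transversality theorem for Perrin-Riou's regulator map.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Harron and Lei \cite{HL} and Harron and Pottharst \cite{HP} developed the
Iwasawa theory of the symmetric powers of a CM form at a nonordinary prime,
arriving at a Main Conjecture for the finite-slope Selmer modules of
\cite{P}. Their arguments rest on a global decomposition of $\Sym^m$ into
pieces of dimension at most two. Without CM there is no such decomposition,
and even the first assertion of a Main Conjecture, that the Selmer module is
torsion, is open in general. For $m=1$ it follows from the work of Kato
\cite{K} and Rohrlich. It can also be deduced by a control theorem when the
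Bloch--Kato Selmer group of a critical twist vanishes (see \cite{P2,Be}); the
adjoint vanishing theorem of Newton and Thorne \cite{NT} supplies such twists
for even $m$. In general the weak Leopoldt conjecture is a necessary
condition. Perrin-Riou's theory \cite{PR2} shows that it is sufficient for at
least one refinement, but does not say for which.

This paper shows that it is sufficient for all of them. We prove that the
rank of the finite-slope Selmer module equals the weak Leopoldt defect
(Theorem~\ref{T:sym}). When $a_p\neq0$ and Frobenius is semisimple, this holds
for every $m$, every twist and every refinement. When $a_p=0$ it holds for
the self-dual twists of odd symmetric powers and all the refinements used in
\cite{HL,HP}. In particular it covers every elliptic curve over $\Q$ at every
odd supersingular prime. The modules are therefore torsion for all $m$ when
the residual representation is reducible, as it is for Ramanujan's $\Delta$
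at $3$, $5$ and $7$. For non-CM forms with rational coefficients their ranks
are bounded independently of $m$ (Theorem~\ref{T:torsion}). These results
fall short of a Main Conjecture for non-CM forms: we make no comparison with
analytic $p$-adic $L$-functions, and we do not prove the weak Leopoldt
conjecture in general.

In the first section we reduce these statements to a question about the
relative position of two subspaces of local Iwasawa cohomology. The second
section is purely local and answers that question. Its starting point is
that the image of Perrin-Riou's regulator is, up to bounded denominators,
stable under twisting by characters of $p$-power order. This permits an
argument in the style of the Galois theory of difference equations. When
$a_p=0$ we also use the plus and minus decomposition of Pollack \cite{Po},
Kobayashi \cite{Ko} and Lei \cite{L}. The uniform bound in $m$ comes from a
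theorem of Fu \cite{Fu}. Noncommutative Iwasawa theory has been used in a
similar way to bound Galois cohomology by Zehavi \cite{Z}.

\section{Modular forms and their symmetric powers}

\subsection{Notations and hypotheses}\label{S:notation}

Throughout, $p$ is an odd prime and $v_p(p)=1$. Representations have
coefficients in $\Qb$ and are defined over a finite extension of $\Q_p$. We
write $V^*=\Hom(V,\Qb(1))$. The cyclotomic character
$\chi=\omega\langle\chi\rangle$ has Hodge--Tate weight $1$, and the functor
$\DD_\cris$ is covariant.

Let $\Ga$ be the Galois group of the cyclotomic $\Z_p$-extension of $\Q$, or
of $\Q_p$. We write $\La\subset\cH$ for its Iwasawa algebra and its algebra
of locally analytic distributions, both tensored algebraically with $\Qb$,
and $\cK\subset\cM$ for their fields of fractions. The rank of a module over
$\La$ (resp.\ $\cH$) is its dimension after extending scalars to $\cK$
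(resp.\ $\cM$).

A representation $V$ of $G_p=\Gal(\Qb/\Q_p)$ is called \emph{tamely
crystalline} if $V=V_0\otimes\omega^a$ with $V_0$ crystalline. We then put
$D(V)=\DD_\cris(V_0)$. We write $\bS(V)$ for the derived group of the identity
component of the Zariski closure of the image of $G_p$. We single out two
kinds of such representations.
\begin{itemize}
\item $V$ is \emph{principal} if there is a homomorphism $\SL_2\to\bS(V)$
under which $V$ is irreducible.
\item $V$ is \emph{dihedral} if $V_0=V_1\oplus\cdots\oplus V_r$, where $V_i$
has dimension two, $\vphi$ has trace zero on $\DD_\cris(V_i)$, and the
Hodge--Tate weights $a_i<b_i$ of the $V_i$ satisfy
\[
a_r<\cdots<a_1<b_1<\cdots<b_r.
\]
A subspace $F\subset D(V)$ is then called \emph{standard} if it is a sum of
$\vphi$-eigenlines, one in each $\DD_\cris(V_i)$. There are $2^r$ of these.
\end{itemize}

We fix a newform $f$ of weight $k\geq2$, level prime to $p$ and character
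$\epsilon$, with Galois representation $V_f$ of determinant
$\epsilon\chi^{k-1}$. We assume that $v_p(a_p)>0$ and that the roots of
$x^2-a_px+\epsilon(p)p^{k-1}$ are distinct. The last condition is automatic
if $a_p=0$, or if $k=2$ \cite{CE}. We also fix a Dirichlet character $\eta$
whose conductor is not divisible by $p^2$. For $m\geq1$ and $n\in\Z$ we put
\[
V_{m,n}=\Sym^m(V_f)\otimes\chi^n\eta .
\]
This is tamely crystalline at $p$, and $\vphi$ is semisimple on $D(V_{m,n})$.

\begin{lemma}\label{L:dichotomy}
If $a_p\neq0$, then $V_{m,n}|_{G_p}$ is principal. If $a_p=0$ and $m$ is odd,
then it is dihedral.
\end{lemma}

\begin{proof}
Since $f$ is nonordinary, $V_f|_{G_p}$ is irreducible. The identity component
of the Zariski closure of its image is therefore reductive. It is not
central, because the Hodge--Tate weights are distinct. If it does not contain
$\SL_2$, it is a torus, and $V_f|_{G_p}$ is isomorphic to its twist by a
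nontrivial quadratic character. That character occurs in
$\operatorname{End}(V_f)$, so it is crystalline, hence unramified. This forces
$a_p=0$, and proves the first claim.

Suppose $a_p=0$. Let $x$ span $\Fil^0\DD_\cris(V_f)$ and put $y=\vphi x$. The
monomials in $x,y$ split the filtration on the $m$th symmetric power. As
$\vphi^2$ is a scalar, $\vphi$ exchanges the lines spanned by $x^iy^{m-i}$ and
$x^{m-i}y^i$. For odd $m$ these pairs of lines give the required
decomposition.
\end{proof}

When $f$ has CM, the standard subspaces are the refinements considered in
\cite{HL,HP}, written covariantly.

\subsection{Finite-slope Selmer complexes}\label{S:selmer}

Let $S$ be a finite set of primes containing $p$, and let $V$ be a
$d$-dimensional representation of $G_{\Q,S}$ that is tamely crystalline at
$p$. Let $d^\pm$ be the dimensions of the eigenspaces of complex conjugation.
We write $H^i_\Iw$ for Iwasawa cohomology over $\La$, and put
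\[
\delta(V)=\rank H^2_\Iw(G_{\Q,S},V),\qquad
U=H^1_\Iw(G_p,V)\otimes_\La\cK .
\]
The weak Leopoldt conjecture asserts that $\delta(V)=0$. The space $U$ has
dimension $d$, while $H^2_\Iw(G_p,V)$ and the Iwasawa cohomology at the
primes other than $p$ are torsion. Let $W\subseteq U$ be the span of the
image of $H^1_\Iw(G_{\Q,S},V)$.

We use the following consequences of the Euler--Poincar\'e formula and
Poitou--Tate duality \cite[\S1.3]{PR2}. The module $H^1_\Iw(G_{\Q,S},V)$ has
rank $d^-+\delta(V)$, and the kernel of its localization at $p$ has rank
$\delta(V^*)$. Thus
\begin{equation}\label{E:dimW}
\dim W=d^-+\delta(V)-\delta(V^*).
\end{equation}
Moreover, local duality gives a perfect sesquilinear pairing between the
spaces $U$ attached to $V$ and $V^*$, under which the two spaces $W$
annihilate each other.

A $\vphi$-stable subspace $F\subseteq D(V)$ determines a saturated
$(\vphi,\Ga)$-submodule of $\DD_\rig(V_0)$, and by twisting a submodule $D_F$
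of $\DD_\rig(V)$. Its first Iwasawa cohomology has rank $\dim F$ over $\cH$
and spans a subspace
\[
U_F\subseteq U_\cM=U\otimes_\cK\cM
\]
of that dimension; its second Iwasawa cohomology is torsion \cite{P2,KPX}.
Let $\wt H^i_{F,\Iw}(\Q,V)$ be the cohomology of the Selmer complex over $\cH$
with the local condition $D_F$ at $p$ and the unramified conditions
elsewhere, as in \cite{P,HP}. After extending scalars to $\cM$, its defining
triangle gives an exact sequence
\[
0\to U_\cM/(W_\cM+U_F)\to\wt H^2_{F,\Iw}(\Q,V)\otimes\cM\to
H^2_\Iw(G_{\Q,S},V)\otimes\cM\to0 .
\]
Therefore
\begin{equation}\label{E:rank}
\rank\wt H^2_{F,\Iw}(\Q,V)=\delta(V)+d-\dim(W_\cM+U_F).
\end{equation}

We say that two subspaces of a vector space are \emph{in general position} if
their intersection is zero or their sum is the whole space. Suppose that
$\dim F=d^+$, which is the case relevant to the Main Conjecture. Then
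\eqref{E:dimW} and \eqref{E:rank} give
\begin{equation}\label{E:lower}
\rank\wt H^2_{F,\Iw}(\Q,V)\geq\max\{\delta(V),\delta(V^*)\},
\end{equation}
with equality if and only if $W_\cM$ and $U_F$ are in general position.

\subsection{The ranks of the Selmer modules}

We first state the result for a general representation. It requires no
automorphy.

\begin{theorem}\label{T:general}
Let $V$ be as in \S\ref{S:selmer}, with $\vphi$ semisimple on $D(V)$, and let
$F\subseteq D(V)$ be $\vphi$-stable of dimension $d^+$. Assume one of the
following:
\begin{enumerate}
\item[(a)] $V|_{G_p}$ is principal;
\item[(b)] $V|_{G_p}$ is dihedral, $V\cong V^*$, and $F$ is standard.
\end{enumerate}
Then $\rank\wt H^2_{F,\Iw}(\Q,V)=\max\{\delta(V),\delta(V^*)\}$.
\end{theorem}

\begin{proof}
We must show that $W_\cM$ and $U_F$ are in general position. In case (a) this
is Theorem~\ref{T:local}(a) below.

In case (b) we have $d^+=d^-=r$, so $\dim W=r$ by \eqref{E:dimW}. The set of
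Hodge--Tate weights is stable under $w\mapsto1-w$, so $a_i+b_i=1$ for all
$i$. The eigenvalues of $\vphi$ then have valuation $-1/2$, and each $V_i$ is
irreducible. As the $V_i$ are distinguished by their weights, the isomorphism
$V\cong V^*$ identifies each summand $V_i\otimes\omega^a$ with its own dual.

Let $U=\bigoplus U_i$ be the corresponding decomposition, and put
$U_I=\bigoplus_{i\in I}U_i$ for $I\subseteq\{1,\dots,r\}$. The local pairing
is nondegenerate on $U_I$, which has dimension $2\#I$, and it vanishes on
$W$. Hence $\dim(W\cap U_I)\leq\#I$, and Theorem~\ref{T:local}(b) applies.
\end{proof}

Combining this with Lemma~\ref{L:dichotomy} gives our main result.

\begin{theorem}\label{T:sym}
Let $V=V_{m,n}$, and let $F\subseteq D(V)$ be $\vphi$-stable of dimension
$d^+$. If $a_p=0$, assume that $m$ is odd, $V\cong V^*$, and $F$ is standard.
Then
\[
\rank\wt H^2_{F,\Iw}(\Q,V)=\max\{\delta(V),\delta(V^*)\}.
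\]
In particular this rank is independent of $F$, and it is zero if and only if
the weak Leopoldt conjecture holds for $V$ and $V^*$.
\end{theorem}

The right hand side involves no local condition at $p$, and so can be
estimated by classical Iwasawa theory.

\begin{theorem}\label{T:torsion}
Let $V=V_{m,n}$ and $F$ be as in Theorem~\ref{T:sym}.
\begin{enumerate}
\item[(a)] If the residual representation of $V_f$ is reducible, then
$\wt H^2_{F,\Iw}(\Q,V)$ is torsion. More generally, this holds if the
classical cyclotomic $\mu$-invariant vanishes for the field $K$ cut out by
$\omega$, $\epsilon$, $\eta$ and the semisimplified residual representation.
\item[(b)] If $f$ does not have CM and $V_f$ is defined over $\Q_p$, then
$\rank\wt H^2_{F,\Iw}(\Q,V)$ is bounded independently of $m$, $n$ and $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{T:sym} it suffices to estimate $\delta(V)$ and $\delta(V^*)$.
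The arguments are the same for both, and we give them for $V$.

For (a) we follow \cite[\S3]{CS}. Kummer theory and the vanishing of $\mu$
show that $H^2_\Iw(G_{K,S},\Z_p(1))$ is finitely generated over $\Z_p$. Since
$G_{K,S}$ has $p$-cohomological dimension two, $H^2_\Iw$ is right exact, so
$H^2_\Iw(G_{K,S},\Z/p)$ is finite. Let $T$ be a stable lattice in a model of
$V$ over a finite extension of $\Q_p$, with uniformizer $\varpi$. The group
$G_{K,S}$ acts trivially on the semisimplification of $T/\varpi$. Hence
$H^2_\Iw(G_{K,S},T)/\varpi$ is finite and $H^2_\Iw(G_{K,S},T)$ is torsion.
Corestriction gives $\delta(V)=0$. In the reducible case $K/\Q$ is abelian,
and $\mu=0$ by \cite{FW}.

For (b), let $L$ be the field cut out by $V_f$, $\chi$ and $\eta$. The map
$\Gal(L/\Q)\to\GL_2(\Z_p)$ has finite kernel and open image \cite{Ri}. Choose
an open subgroup $G=\Gal(L/K')$ on which $\omega$, $\epsilon$ and $\eta$ are
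trivial, and which maps isomorphically onto a principal congruence subgroup.
Then $G=Z\times G_1$, where $Z\cong\Z_p$ consists of scalars and
$G_1\subset\SL_2(\Z_p)$. The map $G\to\Ga$ kills $G_1$ and identifies $Z$ with
an open subgroup of $\Ga$.

Let $M$ be the inverse limit of the groups $H^2(G_{K'',S},\Z_p)$ over the
finite extensions $K''/K'$ inside $L$. It is finitely generated over
$\Z_p[\![G]\!]$. Since $L$ contains $\mu_{p^\infty}$, we have
$H^2(G_{L,S},\Q_p/\Z_p)=0$ \cite[(10.3.25)]{NSW}, so $M$ is torsion by the
spectral sequence of \cite{J}. By right exactness,
\[
H^2(G_{K',S},Y)=(M\otimes Y)_G
\]
for every representation $Y$ of $G$.

Choose finitely many generators of $M$, and for each a nonzero element of
$\Z_p[\![G]\!]=\Z_p[\![G_1]\!][\![Z]\!]$ killing it. Each of these elements
specializes to zero at only finitely many characters of $Z$. So there is a
character $\theta\colon Z\to\Z_p^\times$ such that $M_0=(M\otimes\theta)_Z$ is
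torsion over $\Z_p[\![G_1]\!]$. We fix $\theta$ independently of $m$ and $n$.
Choose a character $\kappa$ of $\Ga$ such that $Z$ acts on $V\otimes\kappa$ by
$\theta$. Then
\[
\delta(V)\leq\dim H^2(G_{\Q,S},V\otimes\kappa)
\leq\dim H^2(G_{K',S},V\otimes\kappa)
=\dim_{\Q_p}(M_0\otimes\Sym^m\Q_p^2)_{G_1}.
\]
Fu \cite{Fu} proves that if $M'$ is a finitely generated torsion module over
the Iwasawa algebra of the first congruence subgroup of $\SL_2(\Z_p)$, then
the dimension of the coinvariants of $M'\otimes\Sym^m\Q_p^2$ is bounded
independently of $m$. We conclude by applying this to the module induced from
$M_0$.
\end{proof}

\begin{remark}
The form $\Delta$ has $a_3=252$, $a_5=4830$ and $a_7=-16744$, and its residual
representations at these three primes are reducible \cite{SD}. So for
$p=3,5,7$ the finite-slope Selmer module of $V_{m,n}$ is torsion for all $m$,
$n$, $\eta$, and all $\vphi$-stable $F$ of dimension $d^+$. For a non-CM
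elliptic curve $A/\Q$ and an odd supersingular prime $p$, part (b) applies to
$\Sym^m(V_pA)(\frac{1-m}2)$ for all odd $m$.
\end{remark}

\begin{remark}
Some condition on $F$ is needed when $a_p=0$. If $f$ has CM and $m=3$, then
$V=V'\oplus V''$ globally, with two-dimensional summands, and
$\delta(V)=\delta(V^*)=0$ by \cite[Theorem~12.4]{K}. For $F=D(V')$ the local
condition on $V''$ is zero, so the Selmer module has rank one.
\end{remark}

\section{Transversality for the regulator map}

In this section $V=V_0\otimes\omega^a$ is any tamely crystalline
representation of $G_p$ of dimension $d$, with $\vphi$ semisimple on
$D=D(V)$. We keep the local notations $U$, $U_F$, $U_I$ and $\bS=\bS(V)$; no
global input is used. The subspaces $U_F$ are defined over $\cM$, whereas
global cohomology gives a subspace defined over the much smaller field $\cK$.
Our aim is to show that this difference alone forces general position.

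\begin{theorem}\label{T:local}
Let $W$ be a $\cK$-subspace of $U$.
\begin{enumerate}
\item[(a)] If $V$ is principal, then $W_\cM$ and $U_F$ are in general position
for every $\vphi$-stable $F\subseteq D$.
\item[(b)] Suppose that $V$ is dihedral, that $\dim W=r$, and that
$\dim(W\cap U_I)\leq\#I$ for all $I\subseteq\{1,\dots,r\}$. Then
$U_\cM=W_\cM\oplus U_F$ for every standard $F$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. Twisting by a power of
$\langle\chi\rangle$ affects neither the hypotheses nor the conclusions, so we
assume that the Hodge--Tate weights $h_1,\dots,h_d$ lie in an interval
$[1,h]$. The letter $j$ will range over $0,\dots,h-1$.

Fix a topological generator $\gamma$ of $\Ga$ and put
$u=\langle\chi\rangle(\gamma)$. We view elements of $\cH$ as analytic
functions of $z=\gamma$ on the disc $|z-1|<1$. Then $\La$ consists of the
bounded functions, $\cH^\times=\La^\times$, and a nonzero element of $\cK$ has
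finitely many zeros and poles. The group $\mu=\mu_{p^\infty}$ acts on $\cM$ by
$z\mapsto\zeta z$, preserving $\La$, $\cH$ and $\cK$. The function
\[
s=\log z/\log u
\]
is $\mu$-invariant and has nowhere vanishing derivative. Its fibers are the
$\mu$-orbits, and its fiber over $j$ is $u^j\mu$.

Let $\rho_n=|\zeta-1|$ for $\zeta$ of order $p^n$, and let $\|\cdot\|_n$ be
the Gauss norm of radius $\rho_n$. We say that $g\in\cH$ has \emph{order at
most $\nu$} if $\|g\|_n=O(p^{n\nu})$. Suppose that $g\neq0$ vanishes with
multiplicity at least $e_j(l)$ at $u^j\zeta$ for all $j$, all large $l$, and
all $\zeta$ of order $p^l$, where the $e_j(l)\geq0$ are bounded. For fixed $j$
and $l\leq n$, these points contribute $e_j(l)(1-p^{l-n})$ to Jensen's formula
for $\log_p\|g\|_n$. Therefore
\begin{equation}\label{E:jensen}
\log_p\|g\|_n\geq\sum_{l\leq n}\sum_je_j(l)-O(1).
\end{equation}
The same formula gives $\|s\|_n\asymp p^n$, so that
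$\|P(s)\|_n\asymp p^{n\deg P}$ for every nonzero polynomial $P$.

\begin{lemma}\label{L:invariants}
If $g_1,g_2\in\cH$ are nonzero of finite order and $g_1/g_2$ is
$\mu$-invariant, then $g_1/g_2\in\Qb(s)$.
\end{lemma}

\begin{proof}
The divisor of $g_1/g_2$ is $\mu$-invariant. If $g_i$ vanishes on $t$ distinct
orbits, it is divisible by a polynomial in $s$ of degree $t$, so
$\|g_i\|_n\gg p^{nt}$. Hence the divisor is supported on finitely many orbits,
and is the divisor of some $R\in\Qb(s)$. The quotient $g_1/(g_2R)$ is a
$\mu$-invariant element of $\cH^\times=\La^\times$. It takes the same value at
infinitely many points, so it is constant.
\end{proof}

We now recall Perrin-Riou's regulator \cite{PR}, in the form given in
\cite{B} and \cite[\S4, Appendix~B]{LZ}. It is a $\La$-linear map
\[
\cL\colon H^1_\Iw(G_p,V)\to\cH\otimes D,
\]
compatible with direct sums. It is obtained by applying $1-\vphi$ to
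$\DD_\rig(V_0)^{\psi=1}\subset\cR\otimes D$, where $\cR$ is the Robba ring,
inverting the Mellin transform, and taking the component corresponding to
$\omega^a$. We need three of its properties.
\begin{enumerate}
\item[(R1)] It induces an isomorphism $U_\cM\cong\cM\otimes D$ that carries
$U_F$ onto $\cM\otimes F$.
\item[(R2)] The component of $\cL(x)$ in the $\alpha$-eigenspace of $\vphi$ has
order at most $-v_p(\alpha)$.
\item[(R3)] If $\zeta$ has order $p^n>1$, then
$\cL(x)(u^j\zeta)\in\vphi^{n+1}\Fil^{-j}D$.
\end{enumerate}
Property (R1) follows by comparing ranks, since $1-\vphi$ has
finite-dimensional kernel and preserves $\cR\otimes F$. Property (R2) is
Perrin-Riou's growth estimate. Property (R3) follows from the interpolation
formula \cite[Theorem~B.5]{LZ}, which expresses this value as a multiple of
$\vphi^{n+1}$ applied to a dual exponential.

Let $\cN=\cL(U)$. It is a $\cK$-subspace of $\cM\otimes D$ with
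$\cN\otimes_\cK\cM=\cM\otimes D$. We let $\mu$ act on $\cM\otimes D$ through
the first factor.

\begin{lemma}\label{L:stable}
The space $\cN$ is stable under $\mu$.
\end{lemma}

\begin{proof}
Let $\cA\subset\cH\otimes D$ be the $\La$-module of vectors that satisfy the
bounds in (R2), and the condition in (R3) for all but finitely many $\zeta$.
Multiplication by a fixed element of $\mu$ preserves the order of almost all
$\zeta$, and preserves $\|\cdot\|_n$ for large $n$. So $\cA$ is stable under
$\mu$. It contains the image of $\cL$, and it suffices to show that
$\cA\subset\cN$.

Let $c_j$ be the codimension of $\Fil^{-j}D$, and put $P=\prod_j(s-j)^{c_j}$.
By weak admissibility,
\[
\deg P=\sum_ih_i=-v_p(\det\vphi).
\]
The determinant of any $d$ elements of $\cA$ thus has order at most $\deg P$.
It also vanishes with multiplicity at least $c_j$ at almost all points of
$u^j\mu$. After multiplication by a nonzero polynomial in $z$, it is therefore
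$P$ times a bounded function. So all these determinants lie in $\cK P$. By
Cramer's rule, any element of $\cA$ has coordinates in $\cK$ with respect to a
basis of $\cN$ chosen in the image of $\cL$.
\end{proof}

The forgetful functor and $\DD_\cris$ are fiber functors over $\Qb$ on the
Tannakian category generated by $V_0$, so they are isomorphic. We fix an
isomorphism and use it to let $\bS$ act on $D$. If
$V'\subseteq V_0^{\otimes t}$ is a subrepresentation on which an open subgroup
of $G_p$ acts through an abelian quotient, then $\bS$ acts trivially on $V'$,
and hence on $\DD_\cris(V')$.

\begin{lemma}\label{L:admissible}
Let $x\in D^{\otimes t}$ be nonzero with $\vphi^Nx=\beta x$. Suppose that
$\vphi^{-c}x\in\Fil^{-d_c}D^{\otimes t}$ for $0\leq c<N$, where
$\sum_cd_c\leq-v_p(\beta)$. Then $x$ is fixed by $\bS$.
\end{lemma}

\begin{proof}
Let $K/\Q_p$ be unramified of degree $N$. The filtered $\vphi$-module of
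$V_0^{\otimes t}|_{G_K}$ is a sum of $N$ copies of $D^{\otimes t}$, which
$\vphi$ permutes cyclically. Placing the lines spanned by the $\vphi^{-c}x$ in
the successive copies gives a subobject of rank one. Its Newton number is
$v_p(\beta)$, and its Hodge number is at least $-\sum d_c\geq v_p(\beta)$. By
weak admissibility the two are equal, so this subobject comes from a
$G_K$-stable line in $V_0^{\otimes t}$. The sum $V'$ of all such lines is
$G_p$-stable, $G_K$ acts on it through an abelian quotient, and
$x\in\DD_\cris(V')$.
\end{proof}

The next proposition is the heart of the argument. We regard the tensor power
$\cN^{\otimes t}$, taken over $\cK$, as a subspace of
$\cM\otimes D^{\otimes t}$.

\begin{proposition}\label{P:lines}
If $w\in\cN^{\otimes t}$ spans a $\mu$-stable $\cK$-line, then $w$ is fixed by
$\bS$.
\end{proposition}

\begin{proof}
Let $\cE\subset D[s]$ be the $\Qb[s]$-module of polynomials whose value at
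each $j$ lies in $\Fil^{-j}D$. Choose a basis $x_1,\dots,x_d$ of $D$ such that
$\Fil^{-j}D$ is spanned by the $x_i$ with $h_i\leq j$. Then $\cE$ has the
basis
\[
s(s-1)\cdots(s-h_i+1)\,x_i\qquad(1\leq i\leq d).
\]
Taking tensor products of these basis vectors over $\Qb[s]$, we find that
\begin{equation}\label{E:degree}
\text{an element of $\cE^{\otimes t}$ of degree at most $e$ has all its
coefficients in $\Fil^{-e}D^{\otimes t}$.}
\end{equation}
Let $L_j\subset D^{\otimes t}[\![s-j]\!]$ be the completion of
$\cE^{\otimes t}$ at $j$. It contains $(s-j)^tD^{\otimes t}[\![s-j]\!]$, and a
polynomial lies in $\cE^{\otimes t}$ if and only if it lies in every $L_j$.

After scaling, $w$ is a sum of tensor products of elements of the image of
$\cL$. By (R2), its component in the $\alpha$-eigenspace of $\vphi$ on
$D^{\otimes t}$ has order at most $-v_p(\alpha)$. By (R3), its expansion in
$s-j$ at $u^j\zeta$ lies in $\vphi^{n+1}L_j$ whenever $\zeta$ has order
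$p^n>1$. The ratios of its nonzero coordinates are $\mu$-invariant, so
Lemma~\ref{L:invariants} allows us to write
\[
w=g\cdot v,\qquad v\in D^{\otimes t}[s],
\]
where the coordinates of $v$ generate the unit ideal of $\Qb[s]$. It follows
that $g\in\cH$.

Choose $N\geq1$ such that no ratio of distinct eigenvalues of $\vphi^N$ on
$D^{\otimes t}$ is a root of unity. Decompose $v=\sum_\beta v_\beta$ according
to these eigenvalues. For $0\leq c<N$, let $e_{j,c}$ be the least $e\geq0$
such that
\[
(s-j)^e\vphi^{-c}v_\beta\in L_j\quad\text{for all }\beta .
\]
We claim that $g$ vanishes with multiplicity at least $e_{j,c}$ at $u^j\zeta$
whenever $\zeta$ has order $p^n$ with $n$ large and $n+1\equiv c\pmod N$.

Indeed, suppose that the multiplicity is some $e<e_{j,c}$ at such a point, and
write $n+1=c+Nl$. Then $(s-j)^e\vphi^{-c-Nl}v\in L_j$. This says that
\[
\sum_\beta\beta^{-l}y_\beta=0,
\]
where $y_\beta$ is the class of $(s-j)^e\vphi^{-c}v_\beta$ in the
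finite-dimensional space $D^{\otimes t}[\![s-j]\!]/L_j$. The $y_\beta$ are not
all zero, by the definition of $e_{j,c}$. By the Skolem--Mahler--Lech theorem
\cite{Le} and the choice of $N$, the equation has only finitely many solutions
$l$. This proves the claim.

Put $Q_c=\prod_j(s-j)^{e_{j,c}}$. The claim and \eqref{E:jensen} give
\[
\log_p\|g\|_n\geq\frac nN\sum_c\deg Q_c-O(1).
\]
On the other hand, $gv_\beta$ has order at most $-v_p(\beta)/N$. Hence, for
every $\beta$ with $v_\beta\neq0$,
\[
\sum_{c=0}^{N-1}d_c\leq-v_p(\beta),\qquad\text{where }
d_c=\deg Q_c+\deg v_\beta .
\]
The polynomial $Q_c\vphi^{-c}v_\beta$ lies in $\cE^{\otimes t}$ and has degree
$d_c$. By \eqref{E:degree} it takes values in $\Fil^{-d_c}D^{\otimes t}$, and
therefore so does $\vphi^{-c}v_\beta$. Lemma~\ref{L:admissible} now shows that
every coefficient of $v_\beta$ is fixed by $\bS$. Hence so are $v$ and $w$.
\end{proof}

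\begin{proposition}\label{P:translate}
Let $Y$ be a $\cK$-subspace of $\cN$, and let $F$ be any subspace of $D$. Then
$\dim(Y_\cM+\cM\otimes\sigma F)$ is independent of $\sigma\in\bS(\Qb)$.
\end{proposition}

\begin{proof}
Let $\xi$ be a linear form on $D^{\otimes t}$, extended $\cM$-linearly, and put
$\cN'=\cN^{\otimes t}\cap\ker\xi$. This space is $\mu$-stable by
Lemma~\ref{L:stable}. If it is nonzero, its top exterior power is a
$\mu$-stable line in a tensor power of $\cN$, and is fixed by $\bS$ by
Proposition~\ref{P:lines}. So the $\cM$-span of $\cN'$ is stable under $\bS$.
It follows that, for $w\in\cN^{\otimes t}$ and $\sigma\in\bS(\Qb)$,
\[
\xi(w)=0\quad\Longrightarrow\quad\xi(\sigma^{-1}w)=0 .
\]
Now the image of $Y_\cM$ in $\cM\otimes(D/F)$ has dimension less than $t$ if
and only if every $\xi\in\bigwedge^t\Hom(D/F,\Qb)$ kills $\bigwedge^tY$. This
condition for $F$ therefore implies the same condition for $\sigma F$. The
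converse follows on replacing $\sigma$ by its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}(a)]
Put $Y=\cL(W)$ and $q=d-\dim F$. In the Grassmannian of subspaces
$F'\subseteq D$ of codimension $q$, those for which $\cM\otimes F'$ and $Y_\cM$
are in general position form a Zariski open set $\Omega$. By (R1) and
Proposition~\ref{P:translate}, it suffices to show that $\Omega$ meets the
$\SL_2$-orbit of $F$, or equivalently the closure of that orbit.

Identify the irreducible $\SL_2$-module $D$ with the polynomials in $X$ of
degree less than $d$. Each Borel subgroup stabilizes exactly one subspace of
codimension $q$. By Borel's fixed point theorem, the closure of the orbit
contains all these subspaces. In particular it contains, for each $b\in\Qb$,
the space $F_b$ of polynomials divisible by $(X-b)^q$.

Let $t=\min\{q,\dim Y\}$, and choose $t$ linearly independent polynomials in
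$Y_\cM$. Since $\cM$ has characteristic zero, their Wronskian with respect to
$X$ is a nonzero element of $\cM[X]$. Choose $b\in\Qb$ at which it does not
vanish. The map $Y_\cM\to\cM\otimes(D/F_b)$ then has rank $t$, so
$F_b\in\Omega$.
\end{proof}

We turn to the dihedral case. Here $\bS$ is trivial, and
Proposition~\ref{P:translate} gives no information. Its place is taken by an
explicit computation with Pollack's half-logarithms \cite{Po},
\[
\lambda^+=\prod_{n\geq2\text{ even}}\frac{\Phi_{p^n}(z)}p,\qquad
\lambda^-=\prod_{n\geq1\text{ odd}}\frac{\Phi_{p^n}(z)}p ,
\]
where $\Phi_{p^n}$ is the cyclotomic polynomial. Put
\[
\lambda_i^\pm=\prod_{0\leq j<a_i}(\lambda^+\lambda^-)(u^{-j}z)
\prod_{a_i\leq j<b_i}\lambda^\pm(u^{-j}z),\qquad
g_i=\lambda_i^+/\lambda_i^-,\qquad g_I=\prod_{i\in I}g_i .
\]

\begin{lemma}\label{L:independent}
The $2^r$ functions $g_I$ are linearly independent over $\cK$.
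\end{lemma}

\begin{proof}
Each $\zeta\in\mu$ fixes all but finitely many of the $\Phi_{p^n}$, so it
multiplies each $g_I$ by an element of $\cK^\times$. Suppose there is a
nontrivial relation, and choose one with as few terms as possible, say
$\sum f_I=0$ with $f_I\in\cK^\times g_I$. Applying $\zeta$ gives
$\sum b_If_I=0$ with $b_I\in\cK^\times$, and minimality forces the $b_I$ to be
equal. Thus, if $I\neq J$ occur in the relation, $f_I/f_J$ is $\mu$-invariant.
Its order of vanishing is then constant along $u^j\mu$.

Let $\nu_I(j)$ be the number of $i\in I$ with $a_i\leq j<b_i$. For $\zeta$ of
order $p^n$ with $n$ large, the order of vanishing of $f_I/f_J$ at $u^j\zeta$
is $(-1)^n(\nu_I(j)-\nu_J(j))$. Hence $\nu_I=\nu_J$. Since the intervals
$[a_i,b_i)$ are strictly nested, this gives $I=J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}(b)]
We first recall the construction of the plus and minus Coleman maps
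\cite{Ko,L}. Let $x_i$ span the line $\Fil^{-a_i}\DD_\cris(V_i)$. The
eigenvalues of $\vphi$ on $\DD_\cris(V_i)$ are opposite, of valuation
$-(a_i+b_i)/2$. By weak admissibility $x_i$ is not an eigenvector, so
$x_i,\vphi x_i$ is a basis. On the $i$th summand of $H^1_\Iw(G_p,V)$, write
\[
\cL(y)=A^+(y)\,x_i+A^-(y)\,\vphi x_i .
\]
Since $\vphi^2$ is a scalar on $\DD_\cris(V_i)$, property (R3) shows that
$\lambda_i^\pm$ divides $A^\pm(y)$. By \eqref{E:jensen} we have
$\|\lambda_i^\pm\|_n\gg p^{n(a_i+b_i)/2}$, so (R2) shows that the quotient lies
in $\La$. By (R1), there is thus a $\cK$-basis $e_i^+,e_i^-$ of $U_i$ with
\[
\cL(e_i^+)=\lambda_i^+x_i,\qquad\cL(e_i^-)=\lambda_i^-\vphi x_i .
\]
The $i$th eigenline of $F$ is spanned by $x_i+c_i\vphi x_i$ for some
$c_i\in\Qb^\times$. Hence $U_F$ has the basis $e_i^++c_ig_ie_i^-$, for
$1\leq i\leq r$.

Identify $\bigwedge^r(U/W)$ with $\cK$. The determinant of the map
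$U_F\to(U/W)_\cM$ is then
\begin{equation}\label{E:det}
\sum_I\Bigl(\prod_{i\in I}c_i\Bigr)w_I\,g_I ,
\end{equation}
where $w_I\in\cK$ is the exterior product, in the order of the indices, of the
images of the $e_i^-$ for $i\in I$ and the $e_i^+$ for $i\notin I$.

Rado's theorem \cite{Ra} says that one can choose a vector from each of $r$
finite sets so as to obtain a linearly independent family, provided that any
$l$ of the sets together span a space of dimension at least $l$. By
hypothesis, the image of $U_J$ in $U/W$ has dimension at least $\#J$ for every
$J$. So the theorem applies to the images of the sets $\{e_i^+,e_i^-\}$, and
some $w_I$ is nonzero. By Lemma~\ref{L:independent}, the determinant
\eqref{E:det} is nonzero.
\end{proof}

\end{document}
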